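\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\title{Liquid Welfare of Budget Pacing:\\ A Short Proof with Horizon-Free Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the efficiency of gradient-based budget pacing in repeated core auctions. Gaitonde, Li, Light, Lucier and Slivkins proved that $n$ pacing agents with values at most $\vbar$ obtain half of the optimal ex ante liquid welfare over $T$ rounds, whether or not their bids converge, up to an additive loss of $O(n\vbar\sqrt{T\log(\vbar nT)})$. We give a self-contained proof of about one page. It adds up one inequality per agent and one per round, and it needs no decomposition into epochs, no high-probability event and no partition of the agents by final outcome. The proof also reduces the additive loss to $n\vbar$, which does not depend on $T$ and is optimal up to a constant factor. It carries over to optimistic variants of the pacing algorithm.
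\end{abstract}

\section{Introduction}

An online advertiser spreads one budget over a long sequence of auctions, and usually delegates the bidding to a \emph{pacing algorithm}. In the algorithm of Balseiro and Gur~\cite{BG}, a single multiplier controls how far bids are shaded below values. The multiplier rises after a round of overspending and falls after a round of underspending. When all advertisers bid this way, each one's updates move the prices faced by the others. The market cannot be expected to settle quickly, since pacing equilibria of second-price auctions are PPAD-hard to compute~\cite{CKK}.

Gaitonde, Li, Light, Lucier and Slivkins~\cite{GLLLS} showed that the market is approximately efficient anyway. Their main theorem says that, in every core auction, pacing attains half of the optimal \emph{liquid welfare} up to a loss of order $\sqrt{T\log T}$ in the horizon $T$. Their proof cuts each agent's trajectory into epochs, and sorts the agents by whether their final value reaches their budget. This sorting depends on the whole value sequence, so it is correlated with the benchmark. They control the correlation with a concentration inequality, a union bound and a separate estimate on the failure event. At an equilibrium, by contrast, the factor $\frac12$ comes from a brief charging argument~\cite{ABM,BCHIL}. \emph{Can the dynamics be analyzed almost as directly?}

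\subsection{Our Contributions}

We give such an analysis, in the full generality of~\cite{GLLLS}: any core auction, arbitrarily correlated values, any generalized pacing algorithms with any step-sizes, and the ex ante benchmark.

\xhdr{First Result: A Short Proof.}
Our starting point is an identity. An agent with budget $B$, total payment $P$ and total utility $U$ has liquid value $W=\min\{B,P+U\}$, and so
\begin{equation}\label{eq:identity}
2W-P=\min\{2B-P,\;P+2U\}.
\end{equation}
A $2$-approximation may therefore count each agent's utility twice. The earlier proof gives up the second copy when it bounds payments by liquid welfare. We use that copy to replace realized utilities by their conditional expectations. We can then apply the core property to a coalition that is chosen \emph{before} the current values are drawn, so the benchmark enters only through its mean and there is no correlation to control. Epochs are replaced by one telescoping sum over all rounds. The only probabilistic estimate is a three-line moment calculation.

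\xhdr{Second Result: A Horizon-Free Loss.}
With no further work, the proof gives additive loss $n\vbar$ for $n$ agents with values at most $\vbar$, in place of $O(n\vbar\sqrt{T\log(\vbar nT)})$. The guarantee thus remains meaningful when budgets are far below $\vbar\sqrt T$. Against the ex ante benchmark, a loss of $n\vbar/16$ is unavoidable. A small change to the proof also sharpens the welfare bounds of~\cite{GLLLS} for three optimistic algorithms.

\xhdr{Map of the paper.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} contains the main theorem and its entire proof. Section~\ref{sec:other} treats the optimistic algorithms. The appendices contain the lower bound and a calculation for Section~\ref{sec:other}.

\subsection{Related Work}

\xhdr{Pacing dynamics.}
The closest work is~\cite{GLLLS}, from which we take the model, the class of algorithms and the reduction between the two benchmarks. We also keep two ideas from its proof: an agent spends at least at her target rate, on average, while her multiplier is positive, and the core property should be applied to agents whose multiplier is zero. The only other proof we know is that of Lucier, Pattathil, Slivkins and Zhang~\cite{LPSZ}. It follows the same high-level strategy as~\cite{GLLLS}, with additional work to handle return-on-investment constraints. Fikioris and Tardos~\cite{FT} derive liquid welfare bounds from individual performance guarantees. They allow adversarial values, but their results concern first-price auctions and have approximation factors above $2$. Convergence of pacing is known under additional conditions on the market~\cite{BG,AK}.

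\xhdr{Equilibrium analysis.}
Liquid welfare was introduced by Dobzinski and Paes Leme~\cite{DPL}. The factor $\frac12$ for equilibria of truthful auctions is due to~\cite{ABM,BCHIL}, and charging lost value to utility plus revenue is standard in the smoothness framework~\cite{ST}. Kroll, Sch\"afer and Tsikiridis~\cite{KST} give tight bounds for coarse correlated equilibria of many budgeted auctions. There the budget caps an agent's expected value, whereas here it caps her realized value.

\xhdr{Probabilistic tools.}
Comparing a sum of bounded variables with the sum of their conditional expectations through an exponential moment is classical; see Freedman~\cite{Freedman}. Lemma~\ref{lem:moment} is an elementary instance of this method, and we claim no novelty for it.

\section{Our Model and Preliminaries}\label{sec:model}

We use the model of~\cite{GLLLS}, and write $s^+=\max\{s,0\}$. All rules and strategies are measurable.

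\xhdr{The Allocation Problem.}
There are $n$ agents, $T$ rounds, and a closed, convex, downward-closed set $X\subseteq[0,1]^n$ of feasible allocations. In round $t$, a value profile $\bv_t=(v_{1,t},\dots,v_{n,t})\in[0,\vbar]^n$ is drawn from a distribution $F$, independently of the past. Its coordinates may be correlated.

\xhdr{Auctions and Budgets.}
Agent $k$ sees $v_{k,t}$ and bids $b_{k,t}\ge0$. The auction maps the bid profile $\bb_t$ to an allocation in $X$ and to payments. Agent $k$ receives $x_{k,t}=x_k(\bb_t)$ and pays $z_{k,t}=p_k(\bb_t)$. Her total payment may not exceed her budget $B_k$. Her target spend rate is $\rho_k=B_k/T$, and her remaining budget is $B_{k,t}=B_k-\sum_{s<t}z_{k,s}$. An agent with no budget left bids $0$.\footnote{It makes no difference whether such an agent can still be allocated anything, since $x_k$ appears in \eqref{eq:ir} and \eqref{eq:core} only through the product $b_kx_k$.}

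The \emph{history before round $t$} consists of all values, bids, allocations and payments in earlier rounds. We write $\E_t$ for expectation conditional on this history.

\xhdr{Core Auctions.}
A \emph{core auction}~\cite{AM} is one that satisfies, for every bid profile $\bb$,
\begin{align}
0\le p_k(\bb)&\le b_k\,x_k(\bb) &&\text{for all } k\in[n],\label{eq:ir}\\
\sum_{k\notin S}p_k(\bb)+\sum_{k\in S}b_k\,x_k(\bb)&\ge\sum_{k\in S}b_k\,y_k &&\text{for all } S\subseteq[n],\ \by\in X.\label{eq:core}
\end{align}
Examples include first-price, single-item second-price and generalized second-price auctions~\cite{GLLLS}.

\xhdr{Liquid Welfare.}
An \emph{allocation sequence rule} $\bx$ maps $(\bv_1,\dots,\bv_T)$ to a sequence in $X^T$. The auction and the bidding algorithms together define such a rule. The \emph{liquid value} of agent $k$ and the \emph{expected liquid welfare} are
\[
W_k=\min\Big\{B_k,\ \sum_{t=1}^T v_{k,t}\,x_{k,t}\Big\}
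\qquad\text{and}\qquad
W(\bx,F)=\sum_{k=1}^n\E[W_k].
\]

\xhdr{Pacing Algorithm.}
Agent $k$ has a step-size $\epsilon_k>0$ and a bound $\overline\mu_k\ge 0$, possibly infinite. Let $\Pi_k$ be the projection onto $[0,\overline\mu_k]$. Her \emph{pacing multipliers} are
\begin{equation}\label{eq:update}
\mu_{k,1}=0,\qquad \mu_{k,t+1}=\Pi_k\big(\mu_{k,t}+\epsilon_k(z_{k,t}-\rho_k)\big).
\end{equation}
The \emph{gradient-based pacing algorithm} of~\cite{BG} bids
\begin{equation}\label{eq:bid}
b_{k,t}=\min\big\{v_{k,t}/(1+\mu_{k,t}),\ B_{k,t}\big\}.
\end{equation}

\section{Aggregate Guarantee: Half of the Optimal Liquid Welfare}\label{sec:main}

We first state the guarantee in its basic form.

\begin{theorem}\label{thm:simple}
In a core auction with any value distribution $F$, let $\bx$ be the allocation sequence rule that results when all agents use gradient-based pacing. Every allocation sequence rule $\by$ satisfies
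\[
W(\bx,F)\ \ge\ \tfrac12\,W(\by,F)-n\vbar .
\]
\end{theorem}

As in~\cite{GLLLS}, the full theorem allows more algorithms and uses a larger benchmark.

\begin{definition}\label{def:gen}
Agent $k$ is \emph{unpaced} in round $t$ if $\mu_{k,t}=0$ and $B_{k,t}\ge\vbar$, with multipliers given by \eqref{eq:update}. A \emph{generalized pacing algorithm} bids $b_{k,t}\le v_{k,t}$ in every round, and bids $b_{k,t}=v_{k,t}$ when the agent is unpaced.
\end{definition}

The definition in~\cite{GLLLS} requires $b_{k,t}=v_{k,t}$ whenever an active agent has $\mu_{k,t}=0$. Ours asks for less, so it includes all of their algorithms. It also accommodates the budget cap in \eqref{eq:bid}.

\begin{definition}
The \emph{ex ante liquid welfare} of a single-round allocation rule $\by\colon[0,\vbar]^n\to X$ is
\begin{equation}\label{eq:ak}
\Wbar(\by,F)=T\sum_{k=1}^n a_k,
\qquad\text{where}\quad
a_k=\min\big\{\rho_k,\ \E_{\bv\sim F}[v_k\,y_k(\bv)]\big\}.
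\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
In a core auction with any value distribution $F$, let $\bx$ be the allocation sequence rule that results when each agent uses a generalized pacing algorithm with her own parameters. Every allocation rule $\by\colon[0,\vbar]^n\to X$ satisfies
\[
W(\bx,F)\ \ge\ \tfrac12\,\Wbar(\by,F)-n\vbar .
\]
\end{theorem}

Theorems~\ref{thm:simple} and~\ref{thm:main} imply the two theorems of \cite[Section~3]{GLLLS}, which assume $\vbar\ge1$ and have $O(n\vbar\sqrt{T\log(\vbar nT)})$ in place of $n\vbar$.

Theorem~\ref{thm:simple} follows from Theorem~\ref{thm:main} by the averaging argument of~\cite{GLLLS}. Given an allocation sequence rule $\by=(\by_1,\dots,\by_T)$, let
\[
\by'(\bv)=\frac1T\sum_{t=1}^T\E\big[\by_t(\bv_1,\dots,\bv_{t-1},\bv,\bv_{t+1},\dots,\bv_T)\big].
\]
This lies in $X$, which is closed and convex. By independence, agent $k$'s expected total value under $\by$ is $T\,\E[v_k\,y'_k(\bv)]$. Jensen's inequality then gives $W(\by,F)\le\Wbar(\by',F)$.

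\subsection{Proof Sketch and Intuition}

We must account for an amount $a_k$ for each agent $k$ in each round. Her own payments cover the rounds in which she is paced, because her multiplier stays positive only if she keeps spending. When she is unpaced she bids her value. Her expected utility may then fall short of $a_k$, but by the core property the round's expected revenue covers all such shortfalls together. So the benchmark is covered by twice the revenue plus the conditionally expected utilities.

Liquid value, however, caps the \emph{realized} value at the budget, and a lucky run cannot make up for an unlucky one. This is where \eqref{eq:identity} helps. It lets us compare an agent's conditionally expected utility with twice her realized utility, and the positive part of the difference has mean at most $\vbar$, however long the horizon.

\subsection{Proof Preliminaries}

Let $u_{k,t}=v_{k,t}x_{k,t}-z_{k,t}$ be agent $k$'s utility in round $t$. It lies in $[0,\vbar]$, by \eqref{eq:ir} and $b_{k,t}\le v_{k,t}$. Let $I_{k,t}\in\{0,1\}$ indicate that she is unpaced in round $t$; this is determined by the history before round $t$. Put
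\[
P_k=\sum_{t=1}^T z_{k,t},\qquad U_k=\sum_{t=1}^T u_{k,t},\qquad N_k=\sum_{t=1}^T I_{k,t}.
\]
We need two facts about a single agent, and drop the index $k$ in their proofs.

\begin{lemma}\label{lem:spend}
On every realization, $P_k\ge\rho_k(T-N_k)-\vbar$.
\end{lemma}

\begin{proof}
If the remaining budget ever drops below $\vbar$, then $P\ge\rho T-\vbar$ and we are done. Otherwise, $T-N$ is the number of rounds with $\mu_t>0$. For each $t<T$,
\[
\mu_{t+1}\le\mu_t+\epsilon\big(z_t-\rho\cdot\mathbf 1\{\mu_{t+1}>0\}\big).
\]
Indeed, if $\mu_{t+1}=0$, the right side is nonnegative. If $\mu_{t+1}>0$, the projection in \eqref{eq:update} did not increase its argument. Summing over $t<T$ and using $\mu_1=0$ gives $0\le\mu_T\le\epsilon\big(P-\rho(T-N)\big)$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $D_k=\sum_{t=1}^T\E_t[u_{k,t}]-2U_k$. Then $\E[D_k^+]\le\vbar$.
\end{lemma}

\begin{proof}
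Measure utility in units of $\vbar$, so that $u_t\in[0,1]$. Since $e^{-s}\le1-s/2$ on $[0,1]$,
\[
\E_t[e^{-u_t}]\le 1-\E_t[u_t]/2\le e^{-\E_t[u_t]/2}.
\]
So each factor of $e^{D/2}=\prod_t e^{\E_t[u_t]/2-u_t}$ has mean at most $1$ given the history before its round, and hence $\E[e^{D/2}]\le1$. Finally, $s^+\le e^{s/2}$ for all real $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\by$, and let $a_k$ be as in \eqref{eq:ak}.

\xhdr{Step 1: One Agent.}
We have $2B_k-P_k\ge B_k\ge Ta_k$. By Lemma~\ref{lem:spend} and $a_k\le\rho_k$, we also have $P_k+a_kN_k\ge Ta_k-\vbar$. Since $W_k=\min\{B_k,P_k+U_k\}$, it follows that on every realization
\begin{equation}\label{eq:agent}
2W_k-P_k\ =\ \min\{2B_k-P_k,\ P_k+2U_k\}\ \ge\ Ta_k-\vbar-(a_kN_k-2U_k)^+ .
\end{equation}

\xhdr{Step 2: One Round.}
Define the \emph{shortfall} $\Delta_{k,t}=a_kI_{k,t}-\E_t[u_{k,t}]$. Fix $t$ and let $S=\{k:\Delta_{k,t}>0\}$. Utilities are nonnegative, so every agent in $S$ is unpaced and bids her value. The core inequality \eqref{eq:core} for $S$ and $\by(\bv_t)$ therefore reads
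\begin{equation}\label{eq:coalition}
\sum_{k=1}^n z_{k,t}+\sum_{k\in S}u_{k,t}\ \ge\ \sum_{k\in S}v_{k,t}\,y_k(\bv_t).
\end{equation}
The set $S$ is determined by the history before round $t$. The profile $\bv_t$ is independent of that history, so $\E_t[v_{k,t}\,y_k(\bv_t)]\ge a_k$. Applying $\E_t$ to \eqref{eq:coalition} gives
\begin{equation}\label{eq:round}
\sum_{k=1}^n\E_t[z_{k,t}]\ \ge\ \sum_{k\in S}\big(a_k-\E_t[u_{k,t}]\big)\ =\ \sum_{k=1}^n\Delta_{k,t}^+ .
\end{equation}

\xhdr{Step 3: Adding Up.}
By definition, $a_kN_k-2U_k=\sum_t\Delta_{k,t}+D_k$. The positive part is subadditive, so \eqref{eq:round} and Lemma~\ref{lem:moment} yield
\[
\sum_{k}\E\big[(a_kN_k-2U_k)^+\big]\ \le\ \sum_{k,t}\E[\Delta_{k,t}^+]+\sum_k\E[D_k^+]\ \le\ \sum_k\E[P_k]+n\vbar .
\]
Now sum \eqref{eq:agent} over $k$, take expectations and substitute this bound. The payments cancel, leaving
\[
2\,W(\bx,F)\ \ge\ \Wbar(\by,F)-2n\vbar .
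\]
This proves the theorem. \qed

\begin{remark}
It is noted in~\cite{GLLLS} that an agent may change her step-size whenever her multiplier is zero. Our proof allows this too. In Lemma~\ref{lem:spend}, telescope the ratio of the multiplier to the current step-size, which is unaffected by such a change.
\end{remark}

\begin{remark}
The constraint $P_k\le B_k$ is used only in Step~1, where $P_k\le B_k+\vbar$ already gives \eqref{eq:agent}. So the theorem also covers an agent who ignores the cap in \eqref{eq:bid} and overshoots her budget with her last payment.
\end{remark}

\section{Aggregate Guarantees for Other Algorithms}\label{sec:other}

Three optimistic alternatives to the update \eqref{eq:update} are studied in \cite[Section~5]{GLLLS}. We state them for one agent, with $g_t=z_t-\rho$ and $g_0=\mu_1=\widehat\mu_1=0$. Here $\beta\in[0,\epsilon/2]$ is a parameter, and the $M_t\in[-\vbar,\vbar]$ are arbitrary gradient predictions.
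\begin{description}
\item[Optimistic gradient descent (OGD):] $\mu_{t+1}=\Pi(\mu_t+\epsilon g_t-\beta g_{t-1})$.
\item[Optimistic mirror descent (OMD):] $\widehat\mu_{t+1}=\Pi(\widehat\mu_t+\epsilon g_t)$ and $\mu_{t+1}=\Pi(\widehat\mu_{t+1}-\epsilon M_t)$.
\item[Optimistic follow-the-regularized-leader (OFTRL):] $\mu_{t+1}=\Pi\big(\epsilon\sum_{s\le t}g_s-\epsilon M_t\big)$.
\end{description}

\begin{theorem}\label{thm:other}
In a core auction with any value distribution $F$, let each agent bid according to \eqref{eq:bid} with any one of these updates, and let $\bx$ be the resulting allocation sequence rule. Put $\alpha=1/(1+\vbar\max_k\epsilon_k)$. Every allocation rule $\by\colon[0,\vbar]^n\to X$ satisfies
\[
W(\bx,F)\ \ge\ \tfrac{\alpha}{2}\,\Wbar(\by,F)-n\vbar .
\]
\end{theorem}

The bound in~\cite{GLLLS} has additive loss $O(n\vbar\sqrt{T\log(\vbar nT)})$, and has $1-4\vbar\max_k\sqrt{\epsilon_k/\rho_k}$ in place of $\alpha$. That factor is smaller than $\alpha$ whenever all $\rho_k\le\vbar$.

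We compare all three updates with the single-server queue recursion of Lindley~\cite{Lindley}. The following lemma is proved in Appendix~\ref{app:other}.

\begin{lemma}\label{lem:queue}
Let $q_1=0$ and $q_{t+1}=(q_t+g_t)^+$. Under each of the three updates, $\mu_t\le\epsilon(q_t+\vbar)$ for all $t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Now call agent $k$ unpaced when $q_{k,t}=0$ and $B_{k,t}\ge\vbar$. The queue follows \eqref{eq:update} with step-size $1$ and no upper bound, so Lemma~\ref{lem:spend} still holds. Lemma~\ref{lem:moment} is unaffected. By Lemma~\ref{lem:queue}, an unpaced agent bids between $\alpha v_{k,t}$ and $v_{k,t}$. Hence \eqref{eq:core} gives \eqref{eq:coalition} with its right side multiplied by $\alpha$, for any set $S$ of unpaced agents. The three steps of Section~\ref{sec:proof} then apply with $\alpha a_k$ in place of $a_k$.
\end{proof}

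\section{Conclusions and Open Questions}

The liquid welfare guarantee for pacing follows from one inequality per agent and one per round. Counting utility twice lets us add them up at a cost that does not grow with the horizon. Two questions remain.

\xhdr{(1)} Does a similar argument give a horizon-free loss under the return-on-investment constraints of~\cite{LPSZ}?

\xhdr{(2)} What is the best coefficient of $n\vbar$ in Theorem~\ref{thm:main}? Our results place it between $1/16$ and $1$.

\begin{small}
\begin{thebibliography}{99}
\bibitem{Freedman} D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Annals of Probability}, 1(6):910--925, 1973.
\end{thebibliography}

\end{small}

\appendix

\section{An Additive Loss Is Necessary}\label{app:lower}

The order of the loss in Theorem~\ref{thm:main} cannot be improved as a function of $n$, $\vbar$ and $T$.

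\begin{proposition}
For all $n$, $T$ and $\vbar>0$, there are an instance with a core auction and an allocation rule $\by$ such that every allocation sequence rule $\bx$ has $W(\bx,F)\le\frac12\Wbar(\by,F)-n\vbar/16$.
\end{proposition}

\begin{proof}
Let $X=[0,1]^n$. The auction that gives every agent one unit for free is a core auction. Each agent has budget $\vbar/4$. Her value is $\vbar$ with probability $1/(4T)$, and $0$ otherwise. The rule $\by\equiv(1,\dots,1)$ has $\frac12\Wbar(\by,F)=n\vbar/8$. An agent sees a positive value in some round with probability at most $1/4$, and her liquid value never exceeds $\vbar/4$. Hence $W(\bx,F)\le n\vbar/16$.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:other}: Lemma~\ref{lem:queue}}\label{app:other}

We use two facts: $\Pi(s)\le s^+$ for all $s$, and $\sum_{s=r}^{t-1}g_s\le q_t$ for all $1\le r\le t$. The second follows by summing $g_s\le q_{s+1}-q_s$. We may assume $\mu_t>0$, and in particular $t\ge2$.

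\xhdr{OGD.} Let $r<t$ be the last round before $t$ with $\mu_r=0$. None of the projections that produce $\mu_{r+1},\dots,\mu_t$ increases its argument, so
\[
\mu_t\ \le\ \sum_{s=r}^{t-1}(\epsilon g_s-\beta g_{s-1})
\ =\ (\epsilon-\beta)\sum_{s=r}^{t-1}g_s+\beta(g_{t-1}-g_{r-1})
\ \le\ \epsilon(q_t+\vbar).
\]
The last step uses $0\le\beta\le\epsilon$ and $g_{t-1}-g_{r-1}\le z_{t-1}\le\vbar$, which holds because $g_{r-1}\ge-\rho$.

\xhdr{OMD.} Induction on $t$ gives $\widehat\mu_t\le\epsilon q_t$. Hence $\mu_t\le(\widehat\mu_t-\epsilon M_{t-1})^+\le\epsilon(q_t+\vbar)$.

\xhdr{OFTRL.} We have $\mu_t\le\epsilon\big(\sum_{s<t}g_s-M_{t-1}\big)^+\le\epsilon(q_t+\vbar)$. \qed

\end{document}
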